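\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A graphical classification of quasi-steady state and singular perturbation reductions for networks with non-interacting species}
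\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For reaction networks with non-interacting species, Feliu, Lax, Walcher and Wiuf gave algebraic criteria for a Tikhonov-Fenichel reduction to exist and to agree with the quasi-steady state (QSS) reduction, together with graphical conditions that are sufficient. We give graphical conditions that are necessary and sufficient. For each choice of slow reactions and small conserved amounts, they decide whether a reduction exists for an open set of the remaining parameters, and whether it then always agrees with the QSS reduction. For mass-action kinetics both tests take polynomial time. The main analytic step is a criterion for attractivity of the critical manifold. For enzyme networks this criterion involves no rate constants: it suffices that the total enzyme be below an explicit fraction of the other concentrations. A family of bimolecular networks shows that this fraction is asymptotically optimal up to a factor $\pi^2/4$. We also prove attraction from initial values far from the critical manifold, again uniformly in the rate constants.
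\end{abstract}

\section{Introduction}

Models of biochemical reaction networks are often simplified by setting the rates of change of some species to zero and solving for their concentrations. This quasi-steady state (QSS) reduction is easy to carry out when the species to be eliminated are \emph{non-interacting}, as the different forms of an enzyme are, because the equations to be solved are then linear \cite{fwelim,swf}. Its correctness is a separate question. Since the rate constants are seldom known, one would like to answer this question from the reactions alone.

The usual justification, going back to Heineken, Tsuchiya and Aris \cite{hta}, is the singular perturbation theory of Tikhonov \cite{tikh} and Fenichel \cite{fenichel}. Segel and Slemrod \cite{ss} identified the relevant small parameter for the Michaelis-Menten system. Goeke, Walcher and Zerz \cite{gw,gwz} developed a coordinate-free form of the singular perturbation reduction and showed that it can differ from the QSS reduction.

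Feliu, Lax, Walcher and Wiuf \cite{flww} compared the two reductions for non-interacting species. They showed that a Tikhonov-Fenichel reduction exists precisely when two blanket conditions and an eigenvalue condition hold, and that it agrees with the QSS reduction precisely when a certain matrix identity holds. They also gave conditions on a graph that imply the blanket conditions. Their general results for networks yield the eigenvalue condition and the identity when the eliminated concentrations are constant on the critical manifold. Otherwise both have to be checked by computation, network by network. Related work treats fast subnetworks that are complex balanced or of first order \cite{fkw,fww}, a class of coupled enzymatic reactions \cite{kj}, and quantitative parameter conditions and error estimates \cite{esw1,esw2}. We know of no earlier criterion for attractivity that is free of rate constants and covers arbitrary enzyme mechanisms, and of no graphical characterization of agreement.

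In the present paper we treat every \emph{face} of the parameter space, that is, every choice of the rate constants and conserved amounts that tend to zero. We obtain the following results.
\begin{itemize}
\item \emph{Existence.} A face contains an open set of parameter values admitting a reduction if and only if two conditions on the graph hold (Theorem~\ref{thm:exist}). The main point is that the eigenvalue condition can always be met. For mass-action enzyme networks it is met at every point of the face (Theorem~\ref{thm:global}).
\item \emph{Attractivity.} We give an explicit region in which the critical manifold attracts (Theorem~\ref{thm:attr}). For one enzyme, with total amount $\ha$ spread over $N$ rapidly interconverting forms, the region is
\begin{equation}\label{eq:one}
\frac{\ha}{4}\Big(\frac N\pi+\frac\pi2+1\Big)\sum_{k}\frac{\omega_k\rho_k}{x_k}<1 .
\end{equation}
Here $x_k$ are the remaining concentrations, and $\omega_k,\rho_k$ are integers read off from the graph. No rate constant appears, and no form of detailed or complex balance is assumed.
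\item \emph{Agreement.} We give a graphical condition under which the two reductions agree throughout a face, and show that they generically disagree when it fails (Theorem~\ref{thm:agree}). The condition covers networks that belong to none of the cases of agreement listed in \cite{flww}.
\end{itemize}

Section~\ref{sec:setting} recalls the setting. Sections~\ref{sec:exist} and \ref{sec:agree} treat existence and agreement. The examples in Section~\ref{sec:ex} include a complete classification for the two-substrate mechanism and show the limits of the results. Two estimates for linear systems are proved in the Appendix.

\section{Linear elimination and the two reductions}\label{sec:setting}

We follow \cite{flww}. All statement numbers refer to its arXiv version, from which we have worked.

\subsection{Background: Networks with non-interacting species}

Consider a reaction network with species $X_1,\dots,X_n,Z_1,\dots,Z_P$. We assume that $\mZ=\{Z_1,\dots,Z_P\}$ is non-interacting: neither side of any reaction contains more than one molecule from $\mZ$.

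The \emph{non-interacting graph} $\mG$ has node set $\mZ\cup\{*\}$ and one edge $e$ for each reaction. The source $e^-$ is the element of $\mZ$ in the reactant, or $*$ if there is none. The target $e^+$ is defined in the same way from the product. In particular, we keep reactions that do not involve $\mZ$, as loops at $*$. Let $\xi_e\in\mathbb Z^n$ be the net production of $X_1,\dots,X_n$ in the reaction $e$.

The rate of $e$ is $\kappa_eu_e(x)z_{e^-}$, where $z_*=1$ and $u_e$ is smooth and positive on $\R^n_{>0}$. The \emph{order} of $e$ in $X_k$ is
\[
\beta_{ek}(x)=x_k\,\partial_k\log u_e(x).
\]
For mass-action kinetics this is the coefficient of $X_k$ in the reactant. With $\delta_v\in\R^P$ the unit vector of $v\in\mZ$, and $\delta_*=0$, the differential equation is
\begin{equation}\label{eq:ode}
\dot x=\sum_e\kappa_eu_e(x)z_{e^-}\,\xi_e,\qquad
\dot z=\sum_e\kappa_eu_e(x)z_{e^-}\,(\delta_{e^+}-\delta_{e^-}).
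\end{equation}
Throughout, $x\in\R^n_{>0}$. Let $\mG^0,\dots,\mG^d$ be the connected components of $\mG$, with $*\in\mG^0$. For $i\ge1$ the amount $\alpha_i=\sum_{v\in\mG^i}z_v$ is conserved and is treated as a parameter.

Paths and cycles are directed and simple, loops count as cycles, and spanning trees are directed towards their root. A \emph{circulation} is a real vector $c=(c_e)$ whose inflow equals its outflow at every node. Thus $\dot z=0$ if and only if the reaction rates form a circulation. The \emph{production} of $c$ is $\xi(c)=\sum_ec_e\xi_e$, and the production of a walk is the sum of the $\xi_e$ along it. If all components of a graph are strongly connected, then its circulations are spanned by its cycles, and also by its positive circulations.

\subsection{The singular perturbation setting}

Fix $(\hk,\ha)\geq0$ and a direction $(\kappa^*,\alpha^*)$ such that $(\kappa,\alpha)=(\hk,\ha)+\varepsilon(\kappa^*,\alpha^*)$ is non-negative for small $\varepsilon>0$. The \emph{label} of an edge is $\ell_e=\hk_eu_e(x)$, and the \emph{fast system} is \eqref{eq:ode} at $\varepsilon=0$. Eliminating one variable in each $\mG^i$, $i\geq1$, leaves $p=P-d$ variables $z_v$ and the system
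\[
\dot x=a_0+A_0z+\varepsilon(a_1+A_1z)+O(\varepsilon^2),\qquad
\dot z=b_0+B_0z+\varepsilon(b_1+B_1z)+O(\varepsilon^2),
\]
with coefficients depending on $x$. The remaining variables identify $\R^p$ with the space $E$ of all $y\in\R^P$ that have sum zero on each $\mG^i$, $i\ge1$. Under this identification $B_0=L|_E$, where
\begin{equation}\label{eq:AB}
Ly=\sum_{e^-\ne *}\ell_ey_{e^-}(\delta_{e^+}-\delta_{e^-}),\qquad\text{and}\qquad
A_0y=\sum_{e^-\neq*}\ell_ey_{e^-}\xi_e .
\end{equation}

When the equation $\dot z=0$ has a unique solution with amounts $\alpha$, substituting it into $\dot x$ gives the QSS vector field $F(x;\kappa,\alpha)$. We write $\bar z(x)\in\R^P$ for the solution at $(\hk,\ha)$.

\medskip
\noindent{\bf Blanket conditions} \cite{flww}{\bf .}
\begin{enumerate}[(i)]
\item $B_0(x)$ is invertible for $x\in\R^n_{>0}$.
\item $F(x;\hk,\ha)=0$ for $x\in\R^n_{>0}$.
\end{enumerate}

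Under these conditions the graph of $\bar z$ is the critical manifold. The QSS reduction in slow time $\tau=\varepsilon t$ is, to leading order, $dx/d\tau=f(x)$ with $f=\partial_\varepsilon F|_{\varepsilon=0}$. Put
\[
w=B_0^{-1}b_0,\qquad R=A_0B_0^{-1},\qquad M=I_p+Dw\,R,\qquad \Delta=MB_0=B_0-D\bar z\,A_0,
\]
where we used $Dw=-D\bar z$. Let $\tO$ be the set of $x$ at which all eigenvalues of $\Delta(x)$ have negative real part. We use three facts from \cite[Lemma 1, Propositions 2 and 5(a)]{flww}.
\begin{itemize}
\item A Tikhonov-Fenichel reduction with this critical manifold, linearly attractive, exists if and only if $\tO\ne\emptyset$.
\item On $\tO$ the reduced equation is $dx/d\tau=f_{\rm TF}$, where
\[
f_{\rm TF}=(I_n-RM^{-1}Dw)(a_1-A_1w)-RM^{-1}(b_1-B_1w).
\]
\item One has $f=a_1-A_1w-R(b_1-B_1w)$.
\end{itemize}
We call $(\hk,\ha)$ a \emph{Tikhonov-Fenichel parameter value (TFPV) for $\mZ$} if the blanket conditions hold and $\tO\neq\emptyset$.

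\begin{lemma}\label{lem:prefactor}
On $\tO$ the matrix $I_n+R\,Dw$ is invertible, and $(I_n+R\,Dw)f_{\rm TF}=f$.
\end{lemma}

\begin{proof}
We have $\det(I_n+R\,Dw)=\det M\ne0$ and $(I_n+R\,Dw)RM^{-1}=R$. Multiplying the formula for $f_{\rm TF}$ by $I_n+R\,Dw$ therefore gives $f$.
\end{proof}

\section{Existence of a reduction}\label{sec:exist}

\subsection{Terminal classes and bound amounts}

A \emph{face} $\mF$ is the set of all $(\hk,\ha)\ge0$ whose positive entries are in prescribed positions. An edge is \emph{fast} if $\hk_e>0$ and \emph{slow} otherwise. The first condition on a face is the following.
\begin{itemize}
\item[(G1)] Each $\mG^i$ has a node that can be reached from all its nodes along fast edges, and in $\mG^0$ the node $*$ has this property.
\end{itemize}
By \cite[Lemma 11]{flww}, (G1) is equivalent to blanket condition (i). It implies that all eigenvalues of $B_0$ have negative real part \cite[Proposition 10(a)]{flww}.

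Assume (G1). The \emph{terminal class} $T_i$ consists of all nodes of $\mG^i$ with the stated property and the fast edges between them. It is strongly connected, and no fast edge leaves it. Let $N_i$ be its number of nodes. We call $T_0$, and each $T_i$ with $\ha_i>0$, an \emph{active class}, and we call their nodes and edges active.

For $v\in T_i$ let $K_v$ be the sum, over the spanning trees of $T_i$ rooted at $v$, of the products of their labels. By the matrix-tree theorem (see \cite{fwelim,swf}),
\begin{equation}\label{eq:tree}
\bar z_v=\frac{K_v}{K_*}\quad(v\in T_0),\qquad
\bar z_v=\frac{\ha_iK_v}{\sum_{v'\in T_i}K_{v'}}\quad(v\in T_i,\ i\ge1),
\end{equation}
and $\bar z_v=0$ at all other nodes. Hence $J_e=\ell_e\bar z_{e^-}$ is a circulation that is positive exactly on the active edges, and $F(x;\hk,\ha)=\xi(J)$. The second condition on a face is the following.
\begin{itemize}
\item[(G2)] Every cycle in an active class has production zero.
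\end{itemize}
This restates the sufficient condition for (ii) in \cite[Lemma 12]{flww}, without the sums over spanning trees.

\begin{lemma}\label{lem:potential}
Assume (G1) and (G2). Then the blanket conditions hold, and there are vectors $\phi(v)\in\mathbb Z^n$, one for each active node, with $\phi(*)=0$ and
\[
\xi_e=\phi(e^-)-\phi(e^+)\qquad\text{for every active edge }e.
\]
Put $\Phi y=\sum_{v\ \rm active}y_v\phi(v)$ and $G(x)=\Phi\bar z(x)$. Then the following hold.
\begin{enumerate}[(a)]
\item On $\tO$ one has $(I_n+DG)f_{\rm TF}=f$.
\item If $\lambda$ is not an eigenvalue of $B_0$, then
\[
\det(\lambda-\Delta)=\det(\lambda-B_0)\det\big(I_n+H(\lambda)\big),\qquad H(\lambda):=-\Phi B_0(\lambda-B_0)^{-1}D\bar z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a root in each active class, taking $*$ in $T_0$. Closed walks in the class decompose into cycles, so they have production zero. Therefore all walks in the class from $v$ to the root have the same production, which we call $\phi(v)$. This proves the formula for $\xi_e$. It follows that every circulation on the active edges has production zero, and (ii) holds.

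Let $E'\subseteq E$ consist of the vectors supported on active nodes. This subspace is invariant under $B_0$ and contains the image of $D\bar z$. By \eqref{eq:AB}, $A_0=-\Phi B_0$ on $E'$. Hence $R\,Dw=-A_0B_0^{-1}D\bar z=DG$, and (a) follows from Lemma~\ref{lem:prefactor}. Likewise $H(\lambda)=A_0(\lambda-B_0)^{-1}D\bar z$, so (b) follows from $\lambda-\Delta=(\lambda-B_0)+D\bar z\,A_0$ and Sylvester's determinant identity.
\end{proof}

One may think of $\phi(v)$ as the amounts of $X_1,\dots,X_n$ bound in $v$, and of $G$ as the total bound amounts. Factors such as $I_n+DG$ are familiar from the rapid buffer approximation \cite{wk} and the total QSS approximation \cite{bbs,kj}.

\subsection{Attractivity of the critical manifold}

Assume (G1) and (G2). For each active class $T_i$ we introduce the following numbers.
\begin{itemize}
\item $\omega_{il}$ is the difference between the largest and the smallest value of the coordinate $\phi_l$ on $T_i$.
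\item $\rho_{ik}$ is the difference between the largest and the smallest order in $X_k$ of a spanning tree of $T_i$, with arbitrary root. The order of a tree is the sum of the orders of its edges.
\item $m_i=\ha_i/4$ for $i\geq1$, and $m_0=\sum_{v\in T_0,\,v\ne*}\bar z_v(x)$.
\end{itemize}
With $c(N)=N/\pi+\pi/2+1$, define the non-negative $n\times n$ matrix $\Theta(x)$ by
\[
\Theta_{lk}(x)=\frac1{x_k}\sum_{T_i\ \rm active}c(N_i)\,m_i\,\omega_{il}\,\rho_{ik}.
\]
The rate constants enter only through $m_0$.

\begin{theorem}\label{thm:attr}
Assume (G1) and (G2). If the spectral radius of $\Theta(x)$ is less than one, then $x\in\tO$. Moreover, at $x$ one has the componentwise estimate
\[
|f_{\rm TF}-f|\le(I_n-\Theta)^{-1}\Theta\,|f| .
\]
\end{theorem}

\begin{proof}
We show that
\begin{equation}\label{eq:Hbound}
|H_{lk}(\lambda)|\le\Theta_{lk}\qquad\text{whenever }\re\lambda\ge0 .
\end{equation}
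Then $H(\lambda)$ has spectral radius less than one, and Lemma~\ref{lem:potential}(b) gives $x\in\tO$. Since $H(0)=DG$, the estimate follows from Lemma~\ref{lem:potential}(a) and the geometric series.

The rational function $H_{lk}$ has no pole in the closed right half plane and vanishes at infinity. By the maximum principle and continuity, it suffices to prove \eqref{eq:Hbound} for imaginary $\lambda\ne0$. Write $\partial_k\bar z=\sum_iy^i$, with $y^i\in E$ supported on the active class $T_i$.

We first bound $y^i$. For $i\ge1$, choose a rooted spanning tree of $T_i$ at random, with probability proportional to the product of its labels, and let $Y$ be its order in $X_k$. Differentiating \eqref{eq:tree} gives
\begin{equation}\label{eq:cov}
x_ky^i_v=\ha_i\,\mathbb E\big[(Y-\mathbb EY)\,\mathbf 1_{\{\text{the root is }v\}}\big].
\end{equation}
Hence $x_k\|y^i\|_1\le\ha_i\,\mathbb E|Y-\mathbb EY|\le\ha_i\rho_{ik}/2$. For $i=0$, each $x_k\partial_k\log K_v$ is an average of orders of trees, so $x_k\|y^0\|_1\le m_0\rho_{0k}$.

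Next let $\widetilde y^{\,i}=B_0(\lambda-B_0)^{-1}y^i$, which lies in $E$ and is supported on $T_i$. For $i\geq1$, the block of $L$ belonging to $T_i$ is the transpose of a Markov generator on $N_i$ states. The same is true for $i=0$ if we add a coordinate for $*$ that collects the outflow and emits nothing. Lemma~\ref{lem:resolvent} in the Appendix therefore gives
\[
\|\widetilde y^{\,i}\|_1\le c(N_i)\|y^i\|_1 .
\]
For $i\ge1$ the entries of $\widetilde y^{\,i}$ sum to zero, so $|(\Phi\widetilde y^{\,i})_l|\le\frac12\omega_{il}\|\widetilde y^{\,i}\|_1$. For $i=0$ we have $|(\Phi\widetilde y^{\,0})_l|\le\omega_{0l}\|\widetilde y^{\,0}\|_1$, because $\phi(*)=0$. Since $H_{lk}=-\sum_i(\Phi\widetilde y^{\,i})_l$, this proves \eqref{eq:Hbound}.
\end{proof}

Spanning tree bounds like the one for $y^i$ are known in the study of static sensitivities \cite{ogh,oh}. Stability requires a bound at every frequency, and this is what Lemma~\ref{lem:resolvent} supplies. If $T_0=\{*\}$ and there is one other active class, then $\Theta$ has rank at most one, and the hypothesis of the theorem becomes \eqref{eq:one}.

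\subsection{The faces that admit a reduction}

\begin{theorem}\label{thm:exist}
A face $\mF$ contains a non-empty relatively open set of TFPVs for $\mZ$ if and only if it satisfies (G1) and (G2). If one of these conditions fails, then the points of $\mF$ that satisfy the blanket conditions lie in a proper algebraic subset.
\end{theorem}

\begin{proof}
Assume (G1) and (G2), and fix $x$. The matrix $\Theta(x)$ depends continuously on the point of $\mF$. If we multiply $\ha$ and the rate constants of all edges with source $*$ by $s>0$, then $\Theta(x)$ is multiplied by $s$, by \eqref{eq:tree}. So its spectral radius is less than one on a non-empty open subset of $\mF$. Lemma~\ref{lem:potential} and Theorem~\ref{thm:attr} show that this subset consists of TFPVs.

If (G1) fails, then (i) fails on all of $\mF$. If (G1) holds and (G2) fails, there is a positive circulation $c$ on the active classes with $\xi(c)\ne0$. Fix $x$, and choose the parameters so that $\ell_e=c_e$ on active edges and $\ha_i=N_i$ for active classes with $i\geq1$. Then $\bar z_v=1$ at all active nodes, and $F(x;\hk,\ha)=\xi(c)\neq0$. Thus $F(x;\cdot)$ is a non-zero rational function on $\mF$, and (ii) can hold only on its zero set.
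\end{proof}

In enzyme networks no fast reaction creates an enzyme form from the other species, so that $T_0=\{*\}$. In this case much more is true. Write $|\ha|=\sum_i\ha_i$.

\begin{theorem}\label{thm:global}
Assume mass-action kinetics, (G1), (G2) and $T_0=\{*\}$. There is a constant $C$, depending only on the stoichiometric coefficients of the network, such that the following hold for every $(\hk,\ha)\in\mF$ and every $x^0$ with $\min_kx^0_k>C|\ha|$.
\begin{enumerate}[(a)]
\item $x^0\in\tO$. In particular, every point of $\mF$ is a TFPV for $\mZ$.
\item Let $z^0\geq0$ have amounts $\ha$ and be supported on the active nodes. Then the solution of the fast system starting at $(x^0,z^0)$ converges to a point $(x^\circ,\bar z(x^\circ))$ with $x^\circ\in\tO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\vartheta=|\ha|/\min_kx^0_k$. Below, $C_1,\dots,C_4$ and the meaning of ``small'' depend only on the stoichiometric coefficients. Since $m_0=0$, the entries of $\Theta(x^0)$ are at most $C_1\vartheta$, and (a) follows from Theorem~\ref{thm:attr}.

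For (b) we may assume $\ha\ne0$. Let $\Sigma$ be the compact convex set of all $z^0$ allowed in (b). Along the solution, $z$ stays in $\Sigma$ and $x+\Phi z$ is constant. Thus
\[
x=X(z):=x^0-\Phi(z-z^0).
\]
For small $\vartheta$ we have $x_k^0/2\le X_k(z)\le 3x_k^0/2$ on $\Sigma$, so the solution exists for all $t\geq0$. By Brouwer's theorem the map $z\mapsto\bar z(X(z))$ has a fixed point $z^\circ\in\Sigma$. Put $x^\circ=X(z^\circ)$. For small $\vartheta$, (a) gives $x^\circ\in\tO$.

Let $W(t)=\max_v|z_v(t)/z^\circ_v-1|$, where $v$ runs over the active nodes in $\mZ$. This function is bounded, and $\|z-z^\circ\|_1\le|\ha|\min(2,W)$. Since the labels are monomials in $x$,
\[
\ell_e(x(t))=\ell_e(x^\circ)\,(1+g_e(t)),\qquad |g_e(t)|\le C_2\vartheta\min(1,W(t)).
\]
From now on, evaluate $\ell_e$, $L$ and $B_0$ at $x^\circ$. For an active edge $e$, let $y^e=\ell_e\,\partial\bar z/\partial\ell_e$. Formula \eqref{eq:cov}, with $Y$ the indicator that the tree contains $e$, shows that $|y^e_v|\le z^\circ_v$. Differentiating the steady state equation gives $B_0y^e=-\ell_ez^\circ_{e^-}(\delta_{e^+}-\delta_{e^-})$. Hence
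\begin{equation}\label{eq:voc}
\frac{d}{dt}(z-z^\circ)=B_0(z-z^\circ)-\sum_{e\ \rm active}g_e(t)\,\frac{z_{e^-}(t)}{z^\circ_{e^-}}\,B_0y^e .
\end{equation}

On each active class in $\mZ$, the matrix $\diag(z^\circ)^{-1}L\diag(z^\circ)$ is a Markov generator, because $Lz^\circ=0$. By Lemma~\ref{lem:resolvent}, the Laplace transform of
\[
k_{ev}(t)=\big(\exp(tB_0)B_0y^e\big)_v\big/z_v^\circ
\]
is therefore bounded by $c(P)$ on the imaginary axis. Lemma~\ref{lem:hankel} gives $\int_0^\infty|k_{ev}|\le C_3$. Now apply variation of constants to \eqref{eq:voc}, using $z_{e^-}/z^\circ_{e^-}\le1+W$ and $\exp(tB_0)\to0$. For $W_\infty=\limsup_{t\to\infty}W(t)$ we obtain
\[
W_\infty\le C_4\vartheta\min(1,W_\infty)(1+W_\infty)\le2C_4\vartheta\,W_\infty .
\]
For small $\vartheta$ this forces $W_\infty=0$.
\end{proof}

Part (b) places these initial values in the domain of attraction required by Tikhonov's theorem. If the fast edges make each component strongly connected, it covers all non-negative $z^0$ with amounts $\ha$.

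The algebraic subset in Theorem~\ref{thm:exist} can contain TFPVs, because the contributions of different cycles may cancel \cite[Example 2]{flww}. We can exclude this in two common situations. Recall from \cite{cnp,gms} that a network is \emph{endotactic} if the following holds for every linear form on the complexes: among the reactions that change the value of the form, each one whose reactant has the largest value decreases it. Weakly reversible networks are endotactic.

\begin{proposition}\label{prop:rigid}
Assume (G1), and assume one of the following.
\begin{enumerate}[(a)]
\item The non-zero productions of cycles in active classes lie in an open half-space.
\item The kinetics is mass-action, and the active reactions form an endotactic network.
\end{enumerate}
If blanket condition (ii) holds at a single point of $\mF$, then (G2) holds.
\end{proposition}

\begin{proof}
(a) Since $J$ is positive on the active edges, it is a combination of all cycles in the active classes with strictly positive coefficients. So $\xi(J)=0$ forces each of their productions to vanish.

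(b) We use the dominant term argument of \cite{cnp,gms}. Let $\nu\in\R^n$, and put $x_k=s^{\nu_k}$ with $s\to\infty$. By \eqref{eq:tree}, at each active node $\bar z_v$ is asymptotic to a positive multiple of a power $s^{\mu_v}$, with $\mu_*=0$. Consider the linear form with value $\nu_k$ on $X_k$ and $\mu_v$ on $v$. The flux $J_e$ of an active reaction is asymptotic to a positive multiple of $s$ raised to the value of its reactant. The reaction changes the form by $\psi_e=\nu\cdot\xi_e+\mu_{e^+}-\mu_{e^-}$.

By (ii) we have $\sum_eJ_e\psi_e=0$ for all $s$. If some $\psi_e$ were non-zero, all terms of highest order in this sum would be negative, which is impossible. So $\psi_e=0$ for all active $e$. Summing along a cycle shows that its production is orthogonal to $\nu$, and $\nu$ was arbitrary.
\end{proof}

\section{Agreement of the reductions}\label{sec:agree}

Throughout this section $\mF$ satisfies (G1) and (G2). By Lemma~\ref{lem:potential}(a), for $x\in\tO$,
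\begin{equation}\label{eq:agree}
f_{\rm TF}(x)=f(x)\quad\Longleftrightarrow\quad DG(x)f(x)=0 .
\end{equation}
We first determine the directions in which $f$ can point, and then the directions along which $G$ is constant.

\subsection{The directions of slow motion}

Delete from $\mG$ every slow edge whose source is not active. Let $\mG^\sharp$ be the part of the remaining graph that can be reached from $T_0,\dots,T_d$. By (G1), its components are strongly connected. Let $\mS\subseteq\R^n$ be the span of the productions of the cycles of $\mG^\sharp$. We call $X_k$ \emph{mobile} if some cycle of $\mG^\sharp$ has non-zero production of $X_k$.

\begin{lemma}\label{lem:span}
One always has $f(x)\in\mS$. If $x$, $\ha$ and the rate constants of the active edges are fixed, while the other entries of $\hk$ vary within $\mF$ and the direction $(\kappa^*,\alpha^*)$ varies, then the vectors $f(x)$ span $\mS$.
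\end{lemma}

\begin{proof}
Let $z'$ and $J'$ be the derivatives at $\varepsilon=0$ of the solution of $\dot z=0$ and of the corresponding reaction rates. Then $J'$ is a circulation, $z'$ has amounts $\alpha^*$, and with $z'_*=0$,
\[
J'_e=\kappa_e^*u_e\bar z_{e^-}+\ell_ez'_{e^-},\qquad f=\xi(J').
\]
If $U$ is a set of nodes outside the terminal classes, then the principal submatrix $L_{UU}$ is invertible, because from each node of $U$ a fast path leaves $U$.

First let $U$ be the set of nodes outside $\mG^\sharp$. We have $J'_e=0$ on the deleted edges, and these include all edges entering $U$ from outside. So the balance equations on $U$ read $L_{UU}z'_U=0$, whence $z'_U=0$. Thus $J'$ is supported on $\mG^\sharp$, and $f\in\mS$.

Conversely, let $c$ be a positive circulation on $\mG^\sharp$. Choose the free parameters so that
\begin{itemize}
\item $\ell_e=c_e$ for the fast edges of $\mG^\sharp$ that are not active;
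\item $\kappa^*_eu_e\bar z_{e^-}=c_e$ for the slow edges of $\mG^\sharp$;
\item $\alpha_i^*=N_i$ for the classes that are not active;
\end{itemize}
and let all other entries of the direction be zero. We claim that $z'_v=1$ at each node of $\mG^\sharp$ that is not active. In a component whose class is not active, $z'$ is the steady state of the fast edges with amount $N_i$, so the claim holds there. Now let $U$ consist of the non-active nodes of the other components. No fast edge enters $U$ from outside, so the balance equations on $U$ determine $z'_U$ uniquely. Since $c$ is a circulation, they are solved by the indicator function of $U\cap\mG^\sharp$. This proves the claim.

Consequently $J'-c$ is a circulation on the active edges. It has production zero, so $f(x)=\xi(c)$. These vectors span $\mS$.
\end{proof}

\subsection{Neutral weightings}

The criterion for $T_0$ needs a contracted graph. Fix $v\in T_0$, $v\ne*$. A node $q$ of $T_0$ is a \emph{branch node} if $q\in\{*,v\}$, or if $T_0$ contains paths from $q$ to $*$ and from $q$ to $v$ that have only $q$ in common.

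If $q$ is not a branch node, Menger's theorem gives a node $q'\neq q$ that lies on every path from $q$ to $\{*,v\}$. This node is closer to $\{*,v\}$ than $q$ is. Repeating the step, we reach a branch node $\br(q)$ that lies on all these paths. It is the first branch node on every walk from $q$ to $\{*,v\}$, since from any other branch node one can reach $\{*,v\}$ while avoiding $\br(q)$. For branch nodes put $\br(q)=q$. An edge whose source is not a branch node then stays within a fibre of $\br$.

Let $T_0/v$ be the graph obtained by contracting each fibre to its branch node and deleting all loops. It is strongly connected. Each of its nodes other than $*$ and $v$ still has two paths as above, because a path to $\{*,v\}$ that meets a fibre contains the branch node of that fibre. Let $K'_*$ and $K'_v$ be the tree polynomials of $T_0/v$, with the labels regarded as indeterminates.

Separating nodes are known to govern the factorization of tree polynomials \cite{muy}, and this has been applied to steady state ratios in \cite{ys}. We need the following statement about two roots, which we prove directly.

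\begin{lemma}\label{lem:coprime}
One has $K_v/K_*=K'_v/K'_*$, and $K'_v$ and $K'_*$ are coprime.
\end{lemma}

\begin{proof}
Every edge that leaves a fibre starts at its branch node. Summing the steady state equations over each fibre therefore gives the steady state equations of $T_0/v$. The first assertion follows from the matrix-tree theorem.

Suppose that $g$ is a non-constant common factor. For $r\in\{*,v\}$, the polynomial $K'_r$ is homogeneous in the labels of the edges with any given source $q$, of degree one if $q\ne r$ and of degree zero if $q=r$. Its factors are homogeneous in the same groups of variables. So there is a non-empty set $U$ of nodes, containing neither $*$ nor $v$, such that $g$ involves only edges with source in $U$, while $K'_*/g$ and $K'_v/g$ involve only the other edges. Comparing monomials gives an exchange property:
\begin{quote}
If $\mathcal T$ and $\mathcal T'$ are spanning trees with roots in $\{*,v\}$, then the edges of $\mathcal T$ with source in $U$, together with the edges of $\mathcal T'$ with source outside $U$, form a spanning tree.
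\end{quote}

Let $\Gamma$ be a shortest path from $\{*,v\}$ to $U$. Its endpoint $q$ is its only node in $U$. Let $\Gamma_*$ and $\Gamma_v$ be paths from $q$ to $*$ and $v$ with only $q$ in common. Let $q_1$ be the last node of $\Gamma$ before $q$ that lies on one of them; the first node of $\Gamma$ is a candidate. Say $q_1\in\Gamma_r$, where $\{r,r'\}=\{*,v\}$. Following $\Gamma_r$ from $q$ to $q_1$, and then $\Gamma$ back to $q$, gives a cycle $\sigma$ that meets $\Gamma_{r'}$ only in $q$.

In a strongly connected graph every path extends to a spanning tree rooted at its endpoint. Let $\mathcal T$ extend $\Gamma_r$. Let $\mathcal T'$ extend the path formed by $\sigma$ without its edge out of $q$, followed by $\Gamma_{r'}$. The edges of $\sigma$ with source in $U$ lie in $\Gamma_r$, hence in $\mathcal T$. Its other edges lie in $\mathcal T'$. The exchange property now yields a tree containing $\sigma$, a contradiction.
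\end{proof}

A \emph{weighting} $\chi$ assigns a real number to each active edge, and the weight of a tree is the sum of the weights of its edges. We call $\chi$ \emph{neutral} if the following hold.
\begin{itemize}
\item[(N1)] In each active class $T_i$, $i\ge1$, on which $\phi$ is not constant, $\chi$ is constant along every cycle.
\item[(N2)] For each $v\in T_0$ with $\phi(v)\neq0$, all spanning trees of $T_0/v$ rooted at $*$ or at $v$ have the same weight.
\end{itemize}
The neutral weightings form a vector space. Through \eqref{eq:tree} we regard $G$ as a function of the active labels and amounts, and we put $\partial_\chi=\sum_e\chi_e\ell_e\,\partial/\partial\ell_e$.

\begin{lemma}\label{lem:neutral}
One has $\partial_\chi G=0$ for all positive values of the active labels and amounts if and only if $\chi$ is neutral.
\end{lemma}

\begin{proof}
Put $\gamma_v=\partial_\chi\log K_v$. Differentiating \eqref{eq:tree} gives
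\[
\partial_\chi G=\sum_{v\in T_0}\bar z_v(\gamma_v-\gamma_*)\phi(v)
+\sum_{\substack{i\ge1\\ T_i\ \rm active}}\ \sum_{\{v,v'\}\subseteq T_i}\frac{\bar z_v\bar z_{v'}}{\ha_i}\,(\gamma_v-\gamma_{v'})\big(\phi(v)-\phi(v')\big).
\]
For each active $v\in\mZ$, divide the labels of all edges with source $v$ by a number $s_v>0$. This multiplies each $K_v$ by $s_v$ (with $s_*=1$) and by a factor common to its class, and it leaves every $\gamma_v$ unchanged. By also adjusting the amounts, we can thus give $\bar z$ arbitrary positive values on the active nodes in $\mZ$, without changing $\gamma$. The functions $\bar z_v$ for $v\in T_0\setminus\{*\}$, and $\bar z_v\bar z_{v'}/\sum_{q\in T_i}\bar z_q$ for the pairs in $T_i$, are linearly independent. Hence $\partial_\chi G$ vanishes identically if and only if each term above does. This amounts to two conditions, required for all labels:
\begin{enumerate}[(1)]
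\item $\gamma$ is constant on each active $T_i$, $i\geq 1$, on which $\phi$ is not constant;
\item $\gamma_v=\gamma_*$ for each $v\in T_0$ with $\phi(v)\ne0$.
\end{enumerate}
For (1), note that two nodes with the same value of $\phi$ can both be compared with a third node that has a different value.

Now $\gamma$ is constant on $T_i$ if and only if $\partial_\chi\bar z=0$ on $T_i$. Since $\partial_\chi J_e=\chi_eJ_e+\ell_e\partial_\chi\bar z_{e^-}$ is a circulation and $B_0$ is invertible, this holds if and only if $(\chi_eJ_e)$ is a circulation on $T_i$. Every positive circulation on $T_i$ occurs as $J$, as we saw in the proof of Theorem~\ref{thm:exist}. So (1) says that multiplication by $\chi$ preserves the circulations of $T_i$. Testing this on cycles shows that it is equivalent to (N1).

By Lemma~\ref{lem:coprime}, the identity $\gamma_v=\gamma_*$ means $K'_*\,\partial_\chi K'_v=K'_v\,\partial_\chi K'_*$. By coprimality and comparison of degrees, this holds if and only if $\partial_\chi K'_v=hK'_v$ and $\partial_\chi K'_*=hK'_*$ for one constant $h$. As $\partial_\chi$ multiplies the monomial of a tree by its weight, (2) is equivalent to (N2).
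\end{proof}

\subsection{The criterion}

In the next theorem, ``generic'' means that $(\hk,\ha,\kappa^*,\alpha^*)$ lies outside a proper algebraic subset.

\begin{theorem}\label{thm:agree}
Let the face $\mF$ satisfy (G1) and (G2).
\begin{enumerate}[(a)]
\item Assume mass-action kinetics. If the weighting $(\beta_{ek})_e$ is neutral for every mobile species $X_k$, then $f_{\rm TF}=f$ on $\tO$, for every point of $\mF$ and every direction. Otherwise, for generic parameters and directions, $f_{\rm TF}\ne f$ on a dense open subset of $\tO$.
\item For general kinetics, fix $x$. If the weighting $\chi_e=D\log u_e(x)\,\nu$ is neutral for every $\nu\in\mS$, then $f_{\rm TF}(x)=f(x)$ whenever $x\in\tO$. Otherwise, for generic parameters and directions, $f_{\rm TF}(x)\neq f(x)$ whenever $x\in\tO$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b) By the chain rule, $DG(x)\nu=\partial_\chi G$. If all these weightings are neutral, then Lemmas~\ref{lem:span} and \ref{lem:neutral} give $DG(x)f(x)=0$, and \eqref{eq:agree} applies. Otherwise Lemma~\ref{lem:neutral} provides active rate constants and amounts for which $DG(x)$ does not vanish on $\mS$. By Lemma~\ref{lem:span}, the other parameters and the direction can then be chosen so that $DG(x)f(x)\ne0$. Since $DG(x)f(x)$ is a rational function of the parameters and the direction, it is generically non-zero.

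(a) Here $\chi_e=\sum_k\beta_{ek}\nu_k/x_k$, and $\nu_k=0$ unless $X_k$ is mobile. So the first assertion follows from (b). Suppose that $X_k$ is mobile and $(\beta_{ek})_e$ is not neutral. Choose $\nu\in\mS$ with $\nu_k\neq0$. Changing $x_k$ alone changes $\chi$ by a non-zero multiple of $(\beta_{ek})_e$, so $\chi$ is not neutral at some $x$. By the proof of (b), $DG\,f$ is generically non-zero at this $x$. Being rational in $x$, it is then non-zero on a dense open set.
\end{proof}

By the proof of Theorem~\ref{thm:exist}, each $x$ lies in $\tO$ for a non-empty open set of parameters, so the assertions of disagreement are never vacuous. For the usual enzyme mechanisms the criterion takes a very simple form.

\begin{corollary}\label{cor:enzyme}
Assume mass-action kinetics, (G1), (G2) and $T_0=\{*\}$, and assume that no $X_k$ occurs on both sides of an active reaction. Then the two reductions agree for all points of $\mF$ and all directions if and only if no mobile species occurs in an active reaction.
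\end{corollary}

\begin{proof}
If $X_k$ occurs in no active reaction, its weighting is zero and hence neutral. If $X_k$ occurs in a reaction $e$ of an active class, then $\xi_{ek}\ne0$, so $\phi$ is not constant on that class. A cycle through $e$ in the class has production zero. It therefore contains a reaction that consumes $X_k$, which has positive order, and a reaction that produces $X_k$, which has order zero. Thus (N1) fails.
\end{proof}

\begin{remark}
The graphical result \cite[Corollary 13]{flww} concerns the face on which $\ha=0$ and exactly the edges with source $*$ are slow. There are no active edges on this face, so $\Theta=0$ and neutrality is automatic. It is also remarked in \cite[Sections 4 and 5.4]{flww} that $w=0$ whenever $\mG^0$ has only the node $*$. This needs a further hypothesis such as $\ha=0$, as the Michaelis-Menten system with slow product formation in Section 5.1 of that paper shows.
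\end{remark}

\begin{remark}
For mass-action kinetics and a given face, all conditions can be checked in polynomial time, without listing cycles or trees. Graph search and linear algebra give (G1), (G2), $\phi$ and $\mS$. Condition (N1) can be tested on a basis of the circulations, by the proof of Lemma~\ref{lem:neutral}. Branch nodes are found by deleting one node at a time. Finally, (N2) and the numbers $\rho_{ik}$ require only spanning trees of least and greatest weight, which Edmonds' algorithm \cite{edmonds} provides.
\end{remark}

\section{Examples and applications}\label{sec:ex}

All examples have mass-action kinetics.

\subsection{The two-substrate mechanism}

Consider the mechanism of \cite[Section 5.3]{flww},
\[
E+A\rightleftharpoons EA,\qquad EA+B\rightleftharpoons EAB\rightleftharpoons EPQ\rightleftharpoons EQ+P,\qquad EQ\rightleftharpoons E+Q,
\]
with $\mZ=\{E,EA,EAB,EPQ,EQ\}$. Apart from the isolated node $*$, the graph is a ring with edges in both directions. The only cycles with non-zero production are the two that run around the ring, with productions $\pm(P+Q-A-B)$. The case $\ha=0$ is settled in \cite{flww}, so let $\ha>0$ and assume (G1).

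Condition (G2) says that $T_1$ contains neither long cycle. Equivalently, $T_1$ is a single node or a path of reversible steps. In that case every point of the face is a TFPV, by Theorem~\ref{thm:global}. In the opposite case no point is: Proposition~\ref{prop:rigid}(a) applies if $T_1$ contains one long cycle, and Proposition~\ref{prop:rigid}(b) applies if it contains both.

Now assume (G2). If $\mG^\sharp$ contains no long cycle, both reduced vector fields vanish. Otherwise $A,B,P,Q$ are all mobile. By Corollary~\ref{cor:enzyme}, the reductions then agree throughout the face if and only if $T_1$ is a single node or the step $EAB\rightleftharpoons EPQ$. Of these six possibilities, the conditions given in \cite{flww} correspond to the single nodes $EAB$ and $EPQ$.

\subsection{Two networks with inflow}

\begin{example}
Take the fast reactions
\[
0\xrightarrow{\kappa_1}Z_1,\qquad X+Z_1\xrightarrow{\kappa_2}Z_2,\qquad Z_2\xrightarrow{\kappa_3}X,
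\]
and the slow reaction $X\xrightarrow{\kappa_4}0$. The class $T_0$ is a triangle, with $\phi(Z_1)=0$ and $\phi(Z_2)=1$, and $X$ is mobile. In $T_0/Z_2$ the node $Z_1$ is merged with $Z_2$. The two remaining edges have order zero, so (N2) holds and the reductions agree. Here $\tO=\R_{>0}$, because $\Delta$ has trace $-\hk_2x-\hk_1/x-\hk_3$ and determinant $\hk_2\hk_3x$.

In this network $\bar z_1=\hk_1/(\hk_2x)$ is not constant, $A_0\neq0$, and $f=-\kappa_4^*x$. For $\kappa_4^*>0$ it therefore belongs to none of the three cases of agreement listed after \cite[Corollary 6]{flww}.
\end{example}

\begin{example}
Take the fast reactions $2X\xrightarrow{\kappa_1}3X+Z$ and $X+Z\xrightarrow{\kappa_2}0$. Conditions (G1) and (G2) hold, with $\bar z=\hk_1x/\hk_2$ and $\Delta=(\hk_1-\hk_2)x$. For $\hk_1\ge\hk_2$ the set $\tO$ is empty. Thus the open set in Theorem~\ref{thm:exist} need not be the whole face, and the hypothesis $T_0=\{*\}$ cannot be dropped from Theorem~\ref{thm:global}.
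\end{example}

\subsection{Sharpness of the attractivity bound}

Let $N\geq 8$ be a multiple of $4$, and let $j$ run over the integers modulo $N$. Put $\phi_j=1$ for $-N/4<j\le N/4$, and $\phi_j=0$ otherwise. Put $\beta_j=1$ for $j=-N/4$ and for $0\le j<N/2$ with $j\ne N/4$, and $\beta_j=0$ otherwise. Consider the fast reactions
\[
Z_j+\beta_jX\longrightarrow Z_{j+1}+(\beta_j+\phi_j-\phi_{j+1})X ,
\]
which are at most bimolecular. For $\ha>0$, conditions (G1) and (G2) hold, with $\omega=\rho=1$. By \eqref{eq:one}, the critical manifold attracts for all rate constants when $\ha/x<4/c(N)$, and this bound is asymptotic to $4\pi/N$.

\begin{proposition}
Let $C>\pi^3$ and $\ha/x=C/N$. Choose the rate constants so that all labels equal one at $x$. Then $\Delta(x)$ has an eigenvalue with positive real part for all large $N$.
\end{proposition}

\begin{proof}
Let $\varpi=\exp(2\pi\ii/N)$. The vectors $(\varpi^{-mj})_j$, $0<m<N$, are eigenvectors of $B_0$ with eigenvalues $\mu_m=\varpi^m-1$. Since $\bar z_j$ is proportional to the reciprocal of the $j$-th label, we have $x\,\partial_x\bar z_j=-(\ha/N)(\beta_j-\frac12)$. Hence
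\[
H(\lambda)=\frac CN\sum_{m=1}^{N-1}\widetilde\beta_m\widetilde\phi_m\frac{\mu_m}{\lambda-\mu_m},\qquad
\widetilde\beta_m=\frac1N\sum_j\beta_j\varpi^{mj},\quad \widetilde\phi_m=\frac1N\sum_j\phi_j\varpi^{-mj}.
\]
As $N\to\infty$, the Riemann sums $\widetilde\beta_1$ and $\widetilde\phi_1$ tend to $\ii/\pi$ and $1/\pi$. By Parseval's identity, $\sum_m|\widetilde\beta_m\widetilde\phi_m|\le1$.

Put $\lambda=\mu_1(1+\zeta/N)$ with $0<|\zeta|\le N/2$. For $m\ge2$ we have $|\mu_m-\mu_1|\ge|\mu_1|$, and therefore $|\mu_m/(\lambda-\mu_m)|\le4$. It follows that
\[
1+H(\lambda)\longrightarrow1+\frac{\ii C}{\pi^2\zeta},
\]
locally uniformly in $\zeta\neq0$. By Hurwitz's theorem there are zeros $\zeta_N\to-\ii C/\pi^2$. By Lemma~\ref{lem:potential}(b) they give eigenvalues $\lambda_N$ of $\Delta(x)$, and
\[
N^2\re\lambda_N=N^2\re\mu_1+\re(N\mu_1\zeta_N)\longrightarrow-2\pi^2+\frac{2C}{\pi}>0.\qedhere
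\]
\end{proof}

So the linear growth of $c(N)$ is necessary, and its leading coefficient cannot be lowered by more than the factor $\pi^3/(4\pi)=\pi^2/4$.

\section*{Appendix: Two estimates for linear systems}

A \emph{Markov generator} is a real square matrix with non-negative off-diagonal entries and zero row sums. The proof of the first lemma studies the polygon spanned by the entries of a complex vector. This idea goes back to the work of Dmitriev and Dynkin \cite{dd} on eigenvalues of stochastic matrices. Here it is used to bound the resolvent.

\begin{lemma}\label{lem:resolvent}
Let $Q$ be an $N\times N$ Markov generator, and let $\eta\ne0$ be real. In the operator norm induced by the maximum norm,
\[
\|\eta(\ii\eta-Q)^{-1}\|\le\frac N\pi+\frac\pi2,\qquad\text{and hence}\qquad\|Q(\ii\eta-Q)^{-1}\|\le c(N).
\]
The same bounds hold for the transpose of $Q$ and the norm $\|\cdot\|_1$.
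\end{lemma}

\begin{proof}
By complex conjugation we may assume $\eta>0$. Let $(\ii\eta-Q)y=g$, and put $\epsilon=\|g\|_\infty/\eta$. We must show that $\|y\|_\infty\le(N/\pi+\pi/2)\epsilon$, which also gives invertibility.

Put $h_v(\theta)=\re(\exp(-\ii\theta)y_v)$ and $h=\max_vh_v$. Then $h$ is the support function of the convex hull of the points $y_v$, and $\max h=\|y\|_\infty$. The circle splits into at most $N$ arcs, on each of which $h=h_v$ for one $v$. On such an arc $\re(\exp(-\ii\theta)(Qy)_v)\le0$, because $Q$ is a generator. Substituting $(Qy)_v=\ii\eta y_v-g_v$ gives
\[
h_v'(\theta)\ge-\epsilon .
\]
Let $h_+=\max(h,0)$ and $r=\min h_+$.

We first show that $r\le N\epsilon/\pi$. Suppose $r>0$. On an arc that ends at $\theta_1$ we have $h''=-h\le-r$, so $h'(\theta)\ge-\epsilon+r(\theta_1-\theta)$. Integrate around the circle. The squares of the arc lengths sum to at least $4\pi^2/N$, so $0\ge-2\pi\epsilon+2\pi^2r/N$, as claimed.

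Next, if $\theta<\theta'$ lie in the same arc, then
\[
h_+(\theta)^2\le h_+(\theta')^2+\epsilon^2 .
\]
Indeed, suppose $h_+(\theta)>h_+(\theta')$, and let $\theta''$ be the first point after $\theta$ at which $h$ equals $h_+(\theta')$. There $-\epsilon\le h_v'\le0$, and $h(\theta)^2\le|y_v|^2=h_v(\theta'')^2+h_v'(\theta'')^2$.

Moving forward from a maximum of $h$ to a minimum, we pass through at most $N+1$ pieces of arcs. Therefore
\[
\|y\|_\infty^2\le r^2+(N+1)\epsilon^2\le\Big(\frac N\pi+\frac\pi2\Big)^2\epsilon^2 .
\]
The second bound follows from $Q(\ii\eta-Q)^{-1}=\ii\eta(\ii\eta-Q)^{-1}-I$, and the last assertion follows by duality.
\end{proof}

The second lemma is standard in control theory \cite{gcp}. We include the short proof.

\begin{lemma}\label{lem:hankel}
Let $B$ be a real $p\times p$ matrix whose eigenvalues have negative real part, and let $k(t)=a^{\top}\exp(tB)\,b$ with $a,b\in\R^p$. If the Laplace transform of $k$ is bounded by $\Lambda$ on the imaginary axis, then $\int_0^\infty|k|\le2p\Lambda$.
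\end{lemma}

\begin{proof}
The operator on $L^2(0,\infty)$ with kernel $k(t+s)$ has rank at most $p$. By Plancherel's theorem its norm is at most $\Lambda$. Its singular value decomposition reads $k(t+s)=\sum_j\sigma_jf_j(t)g_j(s)$, with at most $p$ terms, $0<\sigma_j\le\Lambda$, and continuous functions $f_j,g_j$ of norm one. Setting $s=t$ and using the Cauchy-Schwarz inequality gives $\int_0^\infty|k(2t)|\,dt\le p\Lambda$.
\end{proof}

\end{document}
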